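\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bL}{{\bf L}}
\newcommand{\calA}{{\cal A}}
\newcommand{\calB}{{\cal B}}
\newcommand{\calF}{{\cal F}}
\newcommand{\calM}{{\cal M}}
\newcommand{\calR}{{\cal R}}
\newcommand{\calT}{{\cal T}}
\newcommand{\res}{\operatorname{res}}
\newcommand\qed{\unskip\nobreak\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{Residues and Trees in Hamiltonian Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Treschev's explicit formulas for the normal form of a Hamiltonian $H$ near a singular point. For one degree of freedom we show that the $k$-th coefficient of the series inverse to the normal form is the residue of $H^{-k}/k$. Treschev's formula is the binomial expansion of this residue. In arbitrary dimension one division by a power series turns the normalization equation into the rule which decomposes a marked binary tree at its root.
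\end{abstract}

\section{Introduction}

Consider on $(\mC^{2n},dy\wedge dx)$ a formal Hamiltonian
$$
  H = H_2 + H_*, \qquad
  H_2 = \sum_{j=1}^n \lambda_j x_j y_j, \qquad
  H_* = \sum_{|\alpha|+|\beta|\ge 3} H_{\alpha\beta} x^\alpha y^\beta
$$
with complex coefficients. Here $\alpha,\beta\in\mZ_+^n$ are multiindices. We write $H_m$ for the homogeneous part of $H$ of degree $m$, and $\calF$ for the space of all formal series $O_3(x,y)$. The Poisson bracket is
$$
  \{F,G\} = \sum_{j=1}^n \big( \partial_{y_j}F\,\partial_{x_j}G
                             - \partial_{x_j}F\,\partial_{y_j}G \big),
$$
so that $\{H_2,x^\alpha y^\beta\} = \langle\lambda,\alpha-\beta\rangle\, x^\alpha y^\beta$, where $\langle\lambda,\gamma\rangle = \sum\lambda_j\gamma_j$. A monomial is called resonant if it commutes with $H_2$.

A normal form of $H$ is a series $N = H_2 + N_*$ such that $N_*\in\calF$ consists of resonant monomials and
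\begin{equation}
\label{XY}
  H = N(X,Y), \qquad (X,Y) = (x,y) + O_2(x,y), \qquad dY\wedge dX = dy\wedge dx
\end{equation}
for some formal coordinates $X,Y$. Its existence goes back to Birkhoff \cite{Birk}, and is also a part of Theorem \ref{theo:trees} below.

In general $N$ is not unique. For any $F\in\calF$ the operator $e^{\{F,\cdot\}}$ acts by a near-identity symplectic change of variables, the time-one map of the Hamiltonian $F$. As in \cite{Tre26}, we single out the normal form
\begin{equation}
\label{gauge}
  N = e^{\{F,\cdot\}} H, \qquad \mbox{where $F\in\calF$ has no resonant terms}.
\end{equation}
There is at most one such $F$. Indeed, if two of them first differed in degree $m$, by a polynomial $G$, then the normal forms would differ in degree $m$ by $\{G,H_2\}$, a nonzero sum of nonresonant terms.

Treschev \cite{Tre26} expressed $N$ explicitly through $H$: by a nonlinear functional if $n=1$, and by a sum over trees for any $n$. Our aim is to simplify the proofs of both formulas, keeping their full generality. We derive each of them from a single identity, (\ref{key}) and (\ref{fix}) respectively. Only elementary operations with formal series are used.

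\section{Main results}

Theorems \ref{theo:1dof}--\ref{theo:trees} belong to Treschev and are numbered as in \cite{Tre26}.

\subsection{One degree of freedom}

Let $n=1$ and $H_2 = \lambda xy$, $\lambda\ne 0$. For $G = \sum G_{\alpha\beta}x^\alpha y^\beta\in\calF$ let $\langle G\rangle = \sum G_{\alpha\alpha} w^\alpha$ be its diagonal, and define
\begin{equation}
\label{S}
  S[H] = \sum_{m=1}^\infty \frac{(-1)^{m-1}}{\lambda^{m-1} m!}\,
                       \partial_w^{m-1} \langle H_*^m\rangle .
\end{equation}
The $m$-th term has order at least $m/2+1$ in $w$. Hence $S[H] = S_2w^2 + S_3w^3 + \ldots$ is a well-defined power series.

\begin{theo}
\label{theo:1dof}
If $\nu(xy)$ is a normal form of $H$, then the compositional inverse of $\nu$ is
$$
  \nu^{-1}(w) = \frac{w - S[H](w/\lambda)}{\lambda}.
$$
\end{theo}

We prove Theorem \ref{theo:1dof} in Section \ref{sec:1dof}.

\subsection{The coefficients $N_{\alpha\beta}$}

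Now let $n$ and $\lambda\in\mC^n$ be arbitrary, and let $N_* = \sum N_{\alpha\beta}x^\alpha y^\beta$ be given by (\ref{gauge}).

\begin{theo}
\label{theo:coef}
Each $N_{\alpha\beta}$ is a polynomial in the Taylor coefficients of $H_*$, with coefficients depending on $\lambda$. If the product $\prod_{i=1}^s H_{\alpha^{(i)}\beta^{(i)}}$ occurs in this polynomial, then $1\le s\le |\alpha|+|\beta|-2$ and
\begin{equation}
\label{weight}
  \sum_{i=1}^s (\alpha^{(i)},\beta^{(i)}) - (\alpha,\beta) = (\gamma,\gamma)
  \quad\mbox{for some } \gamma\in\mZ_+^n, \quad |\gamma| = s-1.
\end{equation}
\end{theo}

We prove Theorem \ref{theo:coef} in Section \ref{sec:nf}.

\subsection{Operators and multilinear forms}

Let the operators $\calA$ and $\calB$ act on $\calF$ term by term as follows. The operator $\calA$ keeps the resonant monomials and deletes the others. The operator $\calB$ deletes the resonant monomials and divides any other monomial $x^\alpha y^\beta$ by $\langle\lambda,\alpha-\beta\rangle$. Thus
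\begin{equation}
\label{homol}
  \{\calB G,H_2\} = \calA G - G, \qquad G\in\calF.
\end{equation}

For a $p$-linear operator $P$ and an $r$-linear operator $R$ on $\calF$ we define
$$
  \{P,R\}(G_1,\ldots,G_{p+r}) = \{P(G_1,\ldots,G_p),R(G_{p+1},\ldots,G_{p+r})\}.
$$
By a {\it form} we mean a multilinear operator built from the identity operator $I$ by means of this bracket, the operations $P\mapsto\calA P$, $P\mapsto\calB P$, and linear combinations. Let $\calM$ be the space of formal sums $P = P_1+P_2+\ldots$, where $P_s$ is an $s$-linear form.

For $P\in\calM$ the linear operator
$$
  D_P : \calM\to\calM, \qquad D_P R = \{\calB P,R\}
$$
increases the number of arguments. Therefore power series in $D_P$ are well defined, and they multiply as scalar power series do.

The forms $\Lambda_s$ of \cite{Tre26} are defined by a recursion which, in terms of $\Lambda = \Lambda_1+\Lambda_2+\ldots$, reads
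\begin{equation}
\label{rec}
  \Lambda = \sum_{k\ge 0} \frac{1}{k!}\, D_\Lambda^k I
          + \sum_{k\ge 1} \frac{1}{(k+1)!}\, D_\Lambda^k (\calA\Lambda - \Lambda).
\end{equation}
The $s$-linear part of the right-hand side involves only $\Lambda_1,\ldots,\Lambda_{s-1}$. Hence (\ref{rec}) has exactly one solution in $\calM$. We take this as a definition only; the connection of $\Lambda$ with the normal form is proved below.

\subsection{Marked trees and the general formula}

A {\it marked tree} is a plane full binary tree in which some internal vertices carry a mark. It is either a single leaf $\tau$, or is obtained by attaching a left subtree $t'$ and a right subtree $t''$ to a new root. In the latter case we write $t't''$ if the root is unmarked and $t'\circ t''$ if it is marked. Let $\calT_s^\circ$ be the set of marked trees with $s$ leaves. A tree $t\in\calT_s^\circ$ determines an $s$-linear form $Q[t]$:
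$$
  Q[\tau] = I, \qquad
  Q[t't''] = \{\calB Q[t'],Q[t'']\}, \qquad
  Q[t'\circ t''] = \{\calB Q[t'],\calA Q[t'']\}.
$$

Let $B_k$ be the Bernoulli numbers, $u/(e^u-1) = \sum B_k u^k/k!$. The numbers $J_{k+1} = (-1)^k B_k/k!$ and $L_k = -B_k/k!$ have the generating functions
\begin{equation}
\label{JL}
  \bJ(u) = \sum_{k\ge 0} J_{k+1} u^k = \frac{u e^u}{e^u-1}, \qquad
  \bL(u) = \sum_{k\ge 1} L_k u^k = 1 - \frac{u}{e^u-1}.
\end{equation}

Keep in $t$ only the edges which join an unmarked vertex to its right child. The tree falls into descending paths, which we call {\it segments}. Each segment ends either at a leaf or at a marked vertex. A segment with $c$ vertices gets the weight $J_c$ in the first case and $L_c$ in the second. Let $\mu_t$ be the product of the weights of all segments.\footnote{In the language of \cite{Tre26}, the segments are obtained by cutting each backslash line just below its marked vertices. Their sizes are the entries of the backslash code, so $\mu_t$ is the same product as there.}

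\smallskip
{\bf Example}. The tree
$$
  t = \tau(\tau\circ(\tau\tau)) =
  \begin{picture}(60,32)
    \put(0,0){\line(1,1){30}}
    \put(20,0){\line(1,1){20}}
    \put(40,0){\line(1,1){10}}
    \put(60,0){\line(-1,1){30}}
    \put(41,20){$\circ$}
  \end{picture}
$$
gives the form $\{\calB G_1,\{\calB G_2,\calA\{\calB G_3,G_4\}\}\}$. Each of the first three leaves is a segment, and the right side of $t$ splits into two segments of size two. Hence $\mu_t = J_1^3 L_2 J_2 = -1/24$.

\begin{theo}
\label{theo:trees}
The solution of (\ref{rec}) is
\begin{equation}
\label{trees}
  \Lambda_s = \sum_{t\in\calT_s^\circ} \mu_t Q[t], \qquad s\ge 1.
\end{equation}
The normal form (\ref{gauge}) exists, and its homogeneous part of degree $m\ge 3$ is
\begin{equation}
\label{Nm}
  N_m = \sum_{s=1}^{m-2}\;
        \sum_{\substack{j_1+\ldots+j_s = m-2+2s\\ j_1,\ldots,j_s\ge 3}}
        \calA\Lambda_s(H_{j_1},\ldots,H_{j_s}).
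\end{equation}
\end{theo}

We prove (\ref{trees}) in Section \ref{sec:trees} and the second assertion in Section \ref{sec:nf}.
\smallskip

Let us compare our arguments with earlier ones. The proof of Theorem \ref{theo:1dof} in \cite{Tre26} first establishes the symplectic invariance of $S$, by an infinitesimal computation based on an identity for $\langle\{\calB G',G''\}\rangle$. It then matches $S[N]$ with the Lagrange--B\"urmann expansion of $\nu^{-1}$. We need neither step, and the invariance becomes a corollary. Our computation is modelled on the classical residue proof of Lagrange inversion, which goes back to Jacobi \cite{Jac}; see \cite{Ges}. It is also classical that for analytic $H$ the function $\nu^{-1}$ is, up to a constant factor, the action as a function of the energy; see \cite{FT} for its relation to period integrals. Lemma \ref{lem:res} may be regarded as a formal counterpart of this fact.

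The proof of Theorem \ref{theo:trees} in \cite{Tre26} expands (\ref{rec}) in trees with unknown coefficients. This leads to two recursions over right factorizations of trees. They are solved by generating functions, and the solutions are assembled by induction on backslash codes. We divide by $(e^{D_\Lambda}-1)/D_\Lambda$ before expanding, and then no recursion for the coefficients is left to solve.

The division itself is a known device. It produces the Bernoulli numbers in the Magnus expansion \cite{Mag} and in its binary tree version due to Iserles and N{\o}rsett \cite{IN}. In quantum perturbation theory Bravyi, DiVincenzo and Loss \cite{BDL} expanded the Schrieffer--Wolff transformation in trees with Bernoulli weights. Guo \cite{Guo} recently wrote down the commutator analog of (\ref{rec}) and solved it for its source term, which corresponds to our passage from (\ref{rec}) to (\ref{fix}). What we add here is that the equation so obtained is exactly the root decomposition of Treschev's weighted trees. Different explicit expansions of normal forms can be found in \cite{PS,AB}.

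\section{One degree of freedom}
\label{sec:1dof}

\subsection{Residues of $H^{-k}$}

Let $\calR$ be the ring of series $\sum_{d\ge d_0} G_d$, where $d_0\in\mZ$ and $G_d\in\mC[x^{\pm1},y^{\pm1}]$ is a homogeneous Laurent polynomial of degree $d$. It contains all power series and is closed under differentiation. If the lowest part of a series is a single monomial, the series is invertible in $\calR$ by means of the geometric progression. This applies to $H = \lambda xy+\ldots$ and to the coordinate $Y = y+\ldots$ from (\ref{XY}).

For $G\in\calR$ let $\res G$ be the coefficient of $x^{-1}y^{-1}$. A partial derivative has no such term. Since $\{F,G\} = \partial_x(G\,\partial_yF) - \partial_y(G\,\partial_xF)$, we have
\begin{equation}
\label{res0}
  \res\{F,G\} = 0, \qquad F,G\in\calR.
\end{equation}

\begin{lem}
\label{lem:res}
Let $\nu(xy)$ be a normal form of $H$ and $\nu^{-1}(w) = \sum_{j\ge 1} g_j w^j$. Then
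$$
  k g_k = \res H^{-k}, \qquad k\ge 1.
$$
\end{lem}

{\it Proof}. By (\ref{XY}) we have $XY = \sum g_jH^j$ and $\{Y,X\}=1$. Applying $\{Y,\cdot\}$ to the first equation, we get $Y = \sum j g_j H^{j-1}\{Y,H\}$. Division by $YH^k$ gives
\begin{equation}
\label{key}
  H^{-k} = k g_k\,\frac{\{Y,H\}}{YH}
         + \sum_{j\ne k} \frac{j g_j}{j-k}\,\Big\{Y,\frac{H^{j-k}}{Y}\Big\}.
\end{equation}
Only finitely many terms of the sum contribute to each degree, and by (\ref{res0}) all of them have zero residue. The lowest part of $\{Y,H\}/(YH)$ is $\lambda y/(y\cdot\lambda xy) = x^{-1}y^{-1}$, so the residue of this fraction is 1. \qed

\subsection{Proof of Theorem \ref{theo:1dof}}

Clearly $g_1 = 1/\lambda$. Let $k\ge 2$. By the binomial theorem
$$
  \frac{H^{-k}}{k}
  = \sum_{m\ge 0} \frac{(-1)^m (k+m-1)!}{k!\,m!}\,\frac{H_*^m}{(\lambda xy)^{k+m}} .
$$
The term $m=0$ has zero residue. Writing $[w^j]$ for the coefficient of $w^j$, we obtain from Lemma \ref{lem:res}
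\begin{align*}
  g_k &= \sum_{m\ge 1} \frac{(-1)^m}{\lambda^{k+m} m!}\,
            \frac{(k+m-1)!}{k!}\,[w^{k+m-1}]\langle H_*^m\rangle \\
      &= \sum_{m\ge 1} \frac{(-1)^m}{\lambda^{k+m} m!}\,
            [w^k]\,\partial_w^{m-1}\langle H_*^m\rangle
       = -\frac{S_k}{\lambda^{k+1}} .
\end{align*}
These are the coefficients of $\big(w - S[H](w/\lambda)\big)/\lambda$. \qed

\begin{cor}
The series $S=S[H]$ does not change under formal symplectic transformations $(x,y)\mapsto(x,y)+O_2(x,y)$. It vanishes if and only if $N=H_2$. Moreover,
$$
  \nu(z) = \lambda z + \sum_{r\ge 1} \frac{1}{\lambda^{r-1} r!}\,\partial_z^{r-1}\big(S(z)^r\big).
$$
\end{cor}

{\it Proof}. By Theorem \ref{theo:1dof}, $S(u) = \lambda u - \lambda\nu^{-1}(\lambda u)$. A normal form of $H$ is also a normal form of the transformed Hamiltonian, so the first two assertions follow. The same equation shows that the inverse of $u\mapsto\lambda u - S(u)$ takes $\lambda z$ to $\nu(z)/\lambda$. Hence Theorem \ref{theo:1dof}, applied to $\tilde H = \lambda xy - S(xy)$, gives $\nu(z) = \lambda z - S[\tilde H](z)$. It remains to use (\ref{S}). \qed

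\section{Expansion of $\Lambda$ in trees}
\label{sec:trees}

{\it Proof of (\ref{trees})}. Put $D = D_\Lambda$. Adding $\calA\Lambda-\Lambda$ to both sides of (\ref{rec}), we bring it to the form
\begin{equation}
\label{norm}
  \calA\Lambda = e^D I + \frac{e^D-1}{D}\,(\calA\Lambda - \Lambda).
\end{equation}
The power series $(e^u-1)/u$ is invertible. Apply its inverse, evaluated at $D$, to both sides. By (\ref{JL}) we see that (\ref{rec}) is equivalent to
\begin{equation}
\label{fix}
  \Lambda = \bJ(D_\Lambda)\, I + \bL(D_\Lambda)\,\calA\Lambda .
\end{equation}
Since the solution is unique, it suffices to check that the sum $P = \sum_t \mu_t Q[t]$ over all marked trees satisfies (\ref{fix}).

Remove from a tree $t$ the segment which contains the root. If this segment ends at a leaf and has $k+1$ vertices, $k\ge 0$, then
\begin{equation}
\label{case1}
  t = t_1(t_2(\ldots(t_k\tau)\ldots)), \qquad
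  \mu_t = J_{k+1}\,\mu_{t_1}\cdots\mu_{t_k},
\end{equation}
and $Q[t] = D_{Q[t_1]}\cdots D_{Q[t_k]} I$. If it ends at a marked vertex and has $k\ge 1$ vertices, then
\begin{equation}
\label{case2}
  t = t_1(t_2(\ldots(t_k\circ t_0)\ldots)), \qquad
  \mu_t = L_k\,\mu_{t_1}\cdots\mu_{t_k}\,\mu_{t_0},
\end{equation}
and $Q[t] = D_{Q[t_1]}\cdots D_{Q[t_k]}\calA Q[t_0]$. The formulas for $\mu_t$ hold because the remaining segments of $t$ are precisely the segments of the trees $t_i$.

As $k$ varies and the $t_i$ run independently over all marked trees, every marked tree appears exactly once in (\ref{case1}) or (\ref{case2}). By bilinearity of the bracket
$$
  P = \sum_{k\ge 0} J_{k+1} D_P^k I + \sum_{k\ge 1} L_k D_P^k \calA P .
$$
This is (\ref{fix}). \qed

\section{From the forms $\Lambda_s$ to the normal form}
\label{sec:nf}

\begin{lem}
\label{lem:mono}
The value of an $s$-linear form on monomials $x^{\alpha^{(i)}}y^{\beta^{(i)}}$ of degrees $j_i\ge 3$, $i=1,\ldots,s$, is a linear combination of monomials $x^\alpha y^\beta$ which satisfy (\ref{weight}). In particular,
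$$
  |\alpha|+|\beta| = j_1+\ldots+j_s - 2s + 2 \ge s+2 .
$$
\end{lem}

{\it Proof}. The operators $\calA$ and $\calB$ multiply monomials by numbers. The bracket of two monomials $M'$ and $M''$ is a linear combination of the monomials $M'M''/(x_jy_j)$. Each term of an $s$-linear form contains $s-1$ brackets. \qed

{\it End of the proof of Theorem \ref{theo:trees}}. By Lemma \ref{lem:mono}, substitution of $H_*$ for all arguments is a well-defined map $\calM\to\calF$, since only finitely many terms contribute to each degree. This map commutes with $\calA$, $\calB$, and the brackets. Put
$$
  \Phi = \sum_{s\ge 1}\Lambda_s(H_*,\ldots,H_*), \qquad
  F = \calB\Phi, \qquad \widehat F = \{F,\cdot\}.
$$
Then $F$ has no resonant terms, and $\calA\Phi-\Phi = \widehat F H_2$ by (\ref{homol}). The substitution turns (\ref{norm}) into
$$
  \calA\Phi = e^{\widehat F} H_* + \frac{e^{\widehat F}-1}{\widehat F}\,\widehat F H_2
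            = e^{\widehat F} H - H_2 .
$$
Hence $H_2+\calA\Phi$ is the normal form (\ref{gauge}). By Lemma \ref{lem:mono} its part of degree $m$ is (\ref{Nm}). \qed

{\it Proof of Theorem \ref{theo:coef}}. Expand each $H_{j_i}$ in the finite sum (\ref{Nm}) in monomials and apply Lemma \ref{lem:mono}. \qed

We conclude with two sums of the weights $\mu_t$, which come from the same decomposition of trees. The first was found in \cite{Tre26}. Let $\calT_s\subset\calT_s^\circ$ be the set of trees without marks.

\begin{prop}
For any $s\ge 1$
$$
  \sum_{t\in\calT_s}\mu_t = \frac1s, \qquad
  \sum_{t\in\calT_s^\circ}\mu_t = \frac{s^{s-1}}{s!}.
$$
\end{prop}

{\it Proof}. Let $U = \sum_t \mu_t\, z^{s(t)} a^{r(t)}$, where $s(t)$ and $r(t)$ are the numbers of leaves and marks of $t$. By (\ref{case1}) and (\ref{case2}) we have $U = z\bJ(U) + aU\bL(U)$, that is,
$$
  z = (1-a)(1-e^{-U}) + aUe^{-U}.
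$$
For $a=0$ this gives $U = -\ln(1-z)$. For $a=1$ we get the equation $U = ze^U$, whose well-known solution is $\sum_{s\ge 1} s^{s-1}z^s/s!$; see \cite{Ges}. \qed

\end{document}
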